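\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Sharp Conditions for the Uniform Law of Large Numbers\\ in a Common Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start $K_n$ independent random walks from each site of $(An,Bn]$, all in the same ballistic random environment on $\Z$. Peterson proved that they obey a uniform law of large numbers if the environment is i.i.d.\ and uniformly elliptic and $K_n$ grows polynomially. We give a necessary and sufficient condition, valid for every stationary ergodic ballistic environment and every sequence $K_n$. For i.i.d.\ environments it becomes an $L\log L$ condition when $K_n$ is polynomial, and an integral test when there is a Kesten exponent. At the critical number of particles we find the limit law of the slowest one. The proofs identify the logarithm of the quenched slowdown probability to leading order. They also give the hydrodynamic limit under ergodicity alone.
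\end{abstract}

\section{Introduction and Statement of the Main Results}

We ask when a large number of random walks that share one random environment all obey the law of large numbers at once. An environment is a sequence $\w=\{\w_x\}_{x\in\Z}\in(0,1)^\Z$, chosen according to a probability measure $P$. Under the \emph{quenched} law $P_\w$, the walks $\{X^{y,i}_\cdot\}_{y\in\Z,\,i\ge1}$ are independent Markov chains with $X_0^{y,i}=y$, which step from $x$ to $x+1$ with probability $\w_x$ and to $x-1$ otherwise. The \emph{averaged} law is $\P=\int P_\w\,P(d\w)$. For a single walk $X$ started at $y$ we write $P^y_\w$, and $T_x$ is its hitting time of $x$. Under $\P$ a single walk starts at $0$. Intervals of sites are understood to be intersected with $\Z$.

Let $\rho_x=(1-\w_x)/\w_x$ and $\Pi_{i,j}=\prod_{k=i}^j\rho_k$, an empty product being $1$. Define
\[
\beta_x=1+2\sum_{i\le x}\Pi_{i,x},\qquad U_x=\sum_{j\ge x}\Pi_{x+1,j},\qquad D_x=\beta_xU_x .
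\]
Except in Remark \ref{zerospeed}, the following two assumptions are in force throughout.

\begin{asm}\label{erg}
The measure $P$ is stationary and ergodic.
\end{asm}
\begin{asm}\label{ball}
$E_P[\beta_0]<\infty$.
\end{asm}

One has $\beta_x=E^x_\w[T_{x+1}]$, and Assumption \ref{ball} is exactly the condition for positive speed \cite{Sol,Ali,Zei}. It gives $X_n/n\to v:=1/E_P[\beta_0]$, $\P$-a.s. For i.i.d.\ environments it is equivalent to $E_P[\rho_0]<1$. The quantity $D_x$ is the expected time that a walk started at $x$ spends in $(-\infty,x]$, and it measures the strength of the trap at $x$.

Given positive integers $K_n$ and a finite set of sites $\Lambda$, put
\[
\Delta_n(\Lambda)=\max_{y\in\Lambda,\ i\le K_n}\left|\frac{X^{y,i}_n-y}{n}-v\right| .
\]
Peterson \cite[Theorem 1.1]{Pet} proved that $\Delta_n((An,Bn])\to0$ almost surely when $P$ is i.i.d.\ and uniformly elliptic and $K_n\le n^\gamma$. Current fluctuations and the sub-ballistic regime of this system were studied later in \cite{PS,JP}, but we know of no improvement of the uniform law. Our first main result determines exactly when it holds.

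\begin{thm}\label{main}
For $P$-a.e.\ $\w$ and every sequence $K_n$ of positive integers, the following are equivalent.
\begin{enumerate}
\item[(i)] For all $A<B$, $\Delta_n((An,Bn])\to0$, $P_\w$-a.s.
\item[(ii)] For all $A<B$, $\Delta_n((An,Bn])\to0$ in $P_\w$-probability.
\item[(iii)] For all $C<\infty$, $\displaystyle\lim_{n\to\infty}\frac{\log(nK_n)}{n}\max_{|x|\le Cn}D_x=0$.
\end{enumerate}
\end{thm}

For i.i.d.\ environments the criterion can be made explicit, and the interval of starting points can be much longer than $n$. We sometimes use the following assumption. In the setting of \cite{Pet} it holds whenever $P(\w_0<1/2)>0$.

\begin{asm}\label{kes}
$P$ is i.i.d., and for some $s>1$ we have $E_P[\rho_0^s]=1$ and $E_P[\rho_0^s\log^+\rho_0]<\infty$.
\end{asm}

\begin{thm}\label{iid}
Let $P$ be i.i.d.\ and fix $A<B$.
\begin{enumerate}
\item[(a)] Let $K_n=\lfloor n^\gamma\rfloor$ with $\gamma\ge0$. Then $\Delta_n((An,Bn])\to0$, $\P$-a.s., if and only if $E_P[\rho_0\log^+\rho_0]<\infty$.
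\item[(b)] Let Assumption \ref{kes} hold, and let $K_n$ and $L_n/n\ge1$ be eventually nondecreasing. Then $\Delta_n((AL_n,BL_n])\to0$, $\P$-a.s., if and only if
\begin{equation}\label{test}
\sum_{n}\frac{L_n}{n}\left(\frac{\log(nK_n)}{n}\right)^s<\infty .
\end{equation}
\end{enumerate}
In both cases, if the condition fails then $\limsup_n\Delta_n>0$, $\P$-a.s.
\end{thm}

For example, when $L_n=n$ the uniform law holds with $\exp\{n^{1-1/s}(\log n)^{-a}\}$ particles per site exactly when $a>1/s$. With one particle per site it holds on intervals of length $n^s(\log n)^{-a}$ exactly when $a>s+1$.

\begin{rem}
Theorem \ref{main} also applies to i.i.d.\ environments with no drift to the left. If $\rho_0\le1-\e$, then $D_0$ is bounded and (iii) says $\log K_n=o(n)$. If $\rho_0\le1$ and $P(\rho_0=1)>0$, then $\beta_0$ and $U_0$ have exponential tails, while $[-n,n]$ contains a run of $c\log n$ fair sites. Thus $\max_{|x|\le n}D_x\asymp(\log n)^2$, and (iii) says $\log K_n=o(n/(\log n)^2)$.
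\end{rem}

\begin{rem}
Without independence, the uniform law can fail for $K_n=1$ even under uniform ellipticity. Take the stationary concatenation of i.i.d.\ words, each consisting of $H$ sites with $\rho=2$ followed by $H+1$ sites with $\rho=1/2$, where $E[2^H]<\infty=E[H2^H]$. Then $\beta_x\le9$ at the end of every word, so $\beta_x$ sums to $O(2^H)$ over a word and Assumption \ref{ball} holds. But $\beta_x$ reaches $2^H$ inside the word, so (iii) fails by the Borel--Cantelli lemma.
\end{rem}

As in \cite{Pet}, the main work is to estimate quenched slowdown probabilities. Under Assumption \ref{kes} and for $0<u<v$, Gantert and Zeitouni \cite{GZ} showed that $-\log P^0_\w(X_n\le un)=n^{1-1/s+o(1)}$. The corresponding upper bound on the probability was made uniform in the starting point in \cite{Pet}. Completing a result of \cite{GZ}, Ahn and Peterson \cite{AP} showed in the non-lattice case that $n^{1/s-1}\log P^0_\w(X_n\le un)$ oscillates between $0$ and $-\infty$. Finer results were known for environments with zero or positive drifts \cite{PP} and with one-way nodes \cite{Gan}.

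We identify the leading order in general. For a finite interval $I$, let $Q_I$ be the transition matrix restricted to $I$, and let $e^{-\lambda(I)}$ be its largest eigenvalue.

\begin{prop}\label{sharp}
Suppose that $D_0$ is not essentially bounded. For $P$-a.e.\ $\w$ and all $u\in(0,v)$, $\e\in(0,1)$ and $C<\infty$, the following holds for all large $n$ and all $|y|\le Cn$:
\[
(1-\e)\,\lambda\big([y-\e n,\,y+(u+\e)n]\big)\le\frac{-\log P^y_\w(X_n-y\le un)}{(1-u/v)\,n}\le(1+\e)\,\lambda\big([y,\,y+un]\big).
\]
\end{prop}

If $D_0$ is bounded, the slowdown probabilities are exponentially small (Lemma \ref{slow}).

Proposition \ref{sharp} lets us describe the critical case. Under Assumption \ref{kes}, if $\log\rho_0$ is non-lattice, then $P(U_0>t)\sim C_\infty t^{-s}$ for some $C_\infty>0$ \cite{Kes,Gol}. Set
\[
c_*=2^s\,s\,C_\infty^2\,E_P[\rho_0^s\log\rho_0].
\]
This is the constant found by Enriquez, Sabot, Tournier and Zindy \cite{ESTZ} for the intensity of deep valleys when $s<2$.

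\begin{thm}\label{crit}
Let Assumption \ref{kes} hold with $\log\rho_0$ non-lattice, and let $u\in(0,v)$ and $\zeta>0$. Then
\begin{equation}\label{weib}
\lim_{n\to\infty}P\left(\frac{-\log P^0_\w(X_n\le un)}{n^{1-1/s}}>\zeta\right)=\exp\left\{-c_*u\Big(\frac{\zeta}{1-u/v}\Big)^s\right\}.
\end{equation}
If $\log K_n\sim\zeta n^{1-1/s}$, then for all $A<B$,
\begin{equation}\label{slowest}
\lim_{n\to\infty}\P\left(\min_{y\in(An,Bn],\ i\le K_n}\frac{X^{y,i}_n-y}{n}>u\right)=\exp\left\{-c_*(B-A+u)\Big(\frac{\zeta}{1-u/v}\Big)^s\right\}.
\end{equation}
\end{thm}

In \cite{Pet} the uniform law is used to derive a hydrodynamic limit. Our last result shows that this limit holds even when the uniform law fails. Let $\eta^N_0$ be configurations of particles which, given $\w$, are independent of the walks. Let $\eta_n^N(x)$ be the number of pairs $(y,i)$ with $i\le\eta_0^N(y)$ and $X^{y,i}_n=x$.

\begin{thm}\label{hydro}
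Suppose that $\alpha_0$ is a bounded function and that, for every continuous $g$ with compact support,
\begin{equation}\label{hyd}
\lim_{N\to\infty}\frac1N\sum_x\eta^N_{\lfloor Nt\rfloor}(x)\,g(x/N)=\int_\R\alpha_0(y-vt)g(y)\,dy,\qquad\P\text{-a.s.},
\end{equation}
holds at $t=0$. Then \eqref{hyd} holds for all such $g$ and all $t>0$. The same is true with convergence in $P_\w$-probability in both the hypothesis and the conclusion.
\end{thm}

Section \ref{LD} contains the slowdown estimates and the proof of Proposition \ref{sharp}. The block decomposition of \cite{GZ,Pet} is replaced there by the classical representation of a crossing time as a sum of independent geometric variables, which needs no mixing. Theorems \ref{main} and \ref{hydro} are proved in Section \ref{LLN}, and Theorems \ref{iid} and \ref{crit} in Section \ref{IID}.

\section{Uniform Quenched Slowdown Estimates}\label{LD}

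We first record some standard formulas (see \cite{Zei}). Define conductances $\mu_x$ on the edges $\{x,x+1\}$ by $\mu_0=1$ and $\mu_{x-1}=\rho_x\mu_x$. The measure $\pi_x=\mu_{x-1}+\mu_x$ is reversible, and
\begin{equation}\label{formulas}
\pi((-\infty,x])=\mu_x\beta_x,\qquad\sum_{j\ge x}\frac1{\mu_j}=\frac{U_x}{\mu_x},\qquad P^z_\w(T_x<\infty)=\Pi_{x+1,z}\frac{U_z}{U_x}\quad(z\ge x).
\end{equation}
In particular $P^{x+1}_\w(T_x=\infty)=1/U_x$. By stationarity $2E_P[U_0]-1=E_P[\beta_0]$, so all these quantities are finite.

A \emph{window} is a deterministic sequence of finite intervals $\Lambda_n$ with $|\Lambda_n|\le n^{O(1)}$. Given a window, we say that an estimate holds \emph{uniformly} if, for each fixed $C$, it holds as $n\to\infty$ uniformly over the sites, and the intervals $I=[a,b]$ with $|I|\le Cn$, that lie within distance $Cn$ of $\Lambda_n$. We call $\w$ \emph{regular} for the window if the following hold uniformly:
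\begin{enumerate}
\item[(R1)] $\log D_x=o(n)$;
\item[(R2)] for each $k\ge1$, $\sum_{x\in I}P^x_\w(T_{x+1}=k)=|I|\,\P(T_1=k)+o(n)$;
\item[(R3)] for some $\kappa>0$, $\log\Pi_{a,b}\le-\kappa|I|+o(n)$;
\item[(R4)] $\sum_{x\in I}\beta_x\le|I|/v+o(n)$.
\end{enumerate}
We call $\w$ \emph{weakly regular} if (R1)--(R3) hold. Since $\beta_x,U_x\ge1$, a weakly regular environment satisfies, uniformly,
\begin{equation}\label{back}
P^{b}_\w(T_{a-1}<\infty)\le e^{-\kappa|I|+o(n)} .
\end{equation}

\begin{lem}\label{reg}
$P$-a.e.\ $\w$ is regular for the window $[-n,n]$. If $\w$ is regular for a window, then $D_x=o(n)$ uniformly.
\end{lem}
\begin{proof}
By Birkhoff's theorem, an integrable stationary function of the environment sums over $I\subset[-Cn,Cn]$ to $|I|$ times its mean, up to a uniform error $o(n)$. This gives (R2) and (R4), and also (R1) because $\log D_0\le\beta_0+U_0$. With $W_x=(\beta_x-1)/2$ we have $\rho_0=W_0/(1+W_{-1})$, so
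\[
E_P[\log\rho_0]=E_P\big[\log\big(W_0/(1+W_0)\big)\big]\in[-\infty,0).
\]
Applying Birkhoff's theorem to $\max(\log\rho_0,-k)$ with $k$ large gives (R3).

For the second claim, $\mu_x\beta_x$ is increasing in $x$ by \eqref{formulas}. Hence
\[
D_x=\mu_x\beta_x\sum_{j\ge x}\frac1{\mu_j}\le\sum_{j=x}^{x+m-1}\beta_j+\beta_x\Pi_{x+1,x+m}U_{x+m}.
\]
For $m=\lceil\e n\rceil$ the right side is at most $\e n/v+o(n)$, and $\e$ is arbitrary.
\end{proof}

Speedups are easy to control.

\begin{lem}\label{fast}
Assume (R2). For all $\e>0$ and $C$ there is $\theta>0$ such that, for large $n$ and all intervals $I=[a,b]$ as above,
\[
E^a_\w\big[e^{-\theta T_{b+1}}\big]\le e^{-\theta(|I|/v-\e n)},\qquad\text{and hence}\qquad P^a_\w\big(T_{b+1}\le|I|/v-2\e n\big)\le e^{-\theta\e n}.
\]
\end{lem}
\begin{proof}
By the strong Markov property, the inequality $e^{-r}\le1-r+r^2/2$ for $r\ge0$, and (R2),
\begin{equation}\label{lap}
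E^a_\w\big[e^{-\theta T_{b+1}}\big]\le\prod_{x\in I}E^x_\w\big[e^{-\theta(T_{x+1}\wedge k)}\big]\le\exp\Big\{-\theta|I|\,\E[T_1\wedge k]+\tfrac12\theta^2k^2|I|+o(n)\Big\}.
\end{equation}
Since $\E[T_1]=1/v$, it suffices to take $k$ large and then $\theta$ small.
\end{proof}

Let $I=[a,b]$ with $|I|\ge2$. The matrix $Q_I$ is self-adjoint in $\ell^2(\pi)$ and has spectral radius less than $1$. Its spectrum is symmetric about $0$, because multiplication by $(-1)^x$ conjugates it to $-Q_I$. Write its positive eigenvalues as $e^{-\lambda_1}\ge e^{-\lambda_2}\ge\cdots$, so that $\lambda_1=\lambda(I)$. Let $G_k$ be independent geometric variables with $P_\w(G_k\ge j)=e^{-2\lambda_kj}$ for $j\ge0$, and put
\[
m_k=E_\w[G_k]=\frac1{e^{2\lambda_k}-1},\qquad S_I=|I|+2\sum_kG_k .
\]
Part (i) of the next lemma is a version of a classical theorem of Karlin and McGregor \cite{KM}; see also \cite{Fill}.

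\begin{lem}\label{geom}
\begin{enumerate}
\item[(i)] $S_I$ has the law of $T_{b+1}$ under $P^a_\w(\,\cdot\mid T_{b+1}<T_{a-1})$.
\item[(ii)] $E_\w[S_I]\le\sum_{x\in I}\beta_x$. Moreover, for all $r\in\R$ and $t\ge0$,
\[
P^a_\w(T_{b+1}>r+t)\ge e^{-\lambda(I)(t+2)}P^a_\w(T_{b+1}>r).
\]
\item[(iii)] For $y\in I$ and $t\ge0$, $P^y_\w(T_{b+1}>t)\le P_\w(S_I>t)+P^y_\w(T_{a-1}<\infty)$.
\end{enumerate}
\end{lem}
\begin{proof}
Cramer's rule for the corner entry of the inverse of a tridiagonal matrix gives, for $0<z\le1$,
\[
E^a_\w\big[z^{T_{b+1}};\,T_{b+1}<T_{a-1}\big]=z\w_b\,(1-zQ_I)^{-1}(a,b)=\frac{z^{|I|}\prod_{x\in I}\w_x}{\prod_k(1-z^2e^{-2\lambda_k})}.
\]
Dividing by the value at $z=1$ proves (i).

For (ii), let $Z$ be the last time before $T_{b+1}$ at which the walk arrives at $a$ from $a-1$, with $Z=0$ if there is none. By the Markov property, $P^a_\w(Z=k,\ T_{b+1}-Z=j)$ is a function of $k$ times $P^a_\w(T_{b+1}=j<T_{a-1})$. So $T_{b+1}$ has the law of $Z+S_I$ with independent summands, which gives the bound on the mean. Given $G_1\ge j$, the variable $G_1-j$ has the law of $G_1$. Therefore $P^a_\w(T_{b+1}>r+2j)\ge e^{-2\lambda(I)j}P^a_\w(T_{b+1}>r)$, and we take $j=\lceil t/2\rceil$.

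For (iii), the strong Markov property at $T_y$ gives
\[
P^a_\w(t<T_{b+1}<T_{a-1})\ge P^a_\w(T_y<T_{a-1})\,P^y_\w(t<T_{b+1}<T_{a-1}).
\]
Divide by $P^a_\w(T_{b+1}<T_{a-1})$, which is at most $P^a_\w(T_y<T_{a-1})$, and use (i).
\end{proof}

Next we compare $\lambda(I)$ with the numbers $D_x$. Let $\|\cdot\|$ be the norm of $\ell^2(\pi)$ and let $\cE(f)=\sum_x\mu_x(f(x+1)-f(x))^2$. Then
\[
\Gamma(I):=1-e^{-\lambda(I)}=\min\big\{\cE(f)/\|f\|^2:\ f\ne0,\ f=0\text{ off }I\big\}.
\]
Thus $\Gamma(I)\le\lambda(I)$, and both decrease as $I$ grows. Part (i) below is the weighted Hardy inequality \cite{Muc,Mic}, and part (iii) comes from the IMS localization formula \cite{Sim}. We include the short proofs.

\begin{lem}\label{eig}
\begin{enumerate}
\item[(i)] $\Gamma(I)\ge1/(4\max_{x\in I}D_x)$.
\item[(ii)] Let $\w$ be weakly regular, let $\e>0$, and put $J=[x-\e n,x+\e n]$. Then, uniformly in $x$, $\Gamma(J)\le(1+o(1))/D_x$, and $\lambda(J)\le C_0/D_x$ for large $n$. The constant $C_0$ depends only on $P$.
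\item[(iii)] For every $I$ and every integer $\ell\ge2$ there is an interval $J\subset I$ with $|J|\le\ell$ and $\Gamma(J)\le\Gamma(I)+C\ell^{-2}$, where $C$ is an absolute constant.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $r_x=\sum_{j\ge x}\mu_j^{-1}$, $M_x=\pi((-\infty,x])$ and $D=\max_{x\in I}D_x$, so that $M_xr_x\le D$ on $I$. Comparison with integrals gives
\[
\sum_{j\ge x}\mu_j^{-1}r_j^{-1/2}\le2r_x^{1/2},\qquad\sum_{x\le j}\pi_xM_x^{-1/2}\le2M_j^{1/2}.
\]
Let $f$ vanish off $I=[a,b]$ and put $d_j=f(j+1)-f(j)$. Applying Cauchy--Schwarz to $f(x)=-\sum_{j=x}^bd_j$, we obtain
\[
\|f\|^2\le2\sum_{x\in I}\pi_xr_x^{1/2}\sum_{j=x}^b\mu_jr_j^{1/2}d_j^2\le4D^{1/2}\sum_{j\in I}\mu_j(M_jr_j)^{1/2}d_j^2\le4D\,\cE(f).
\]

(ii) Let $m=\lfloor\e n\rfloor$. Put $h(z)=1$ for $z\le x$ and $h(z)=P^z_\w(T_x<\infty)$ for $z>x$. By \eqref{formulas}, $\cE(h)=\mu_x/U_x$. By \eqref{back}, $\delta:=h(x+m+1)=o(1)$. The function $f=(h-\delta)\mathbf 1_J$ satisfies
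\[
\cE(f)\le\mu_x\big(U_x^{-1}+\Pi_{x-m,x}\big),\qquad\|f\|^2\ge(1-\delta)^2\mu_x\big(\beta_x-\Pi_{x-m,x}\beta_{x-m-1}\big).
\]
Now (R1) and (R3) give $\Gamma(J)\le(1+o(1))/D_x$. If $D_x\ge4$, it follows that $\Gamma(J)\le1/2$ and $\lambda(J)\le2\Gamma(J)\le4/D_x$.

For $D_x<4$ it suffices to bound $\lambda(J)$ by a constant. We have $P^z_\w(T_{z+1}=3)\le\w_{z-1}(1-\w_z)=e^{-2\lambda([z-1,z])}$. By (R2), $J$ contains a pair $z-1,z$ for which this is at least $\P(T_1=3)/2>0$.

(iii) Let $\chi(x)$ be proportional to $(\ell/2-|x|)^+$, with $\sum_x\chi(x)^2=1$, and let $\chi_k=\chi(\cdot-k)$. Then $\sigma:=\sum_x(\chi(x+1)-\chi(x))^2\le C\ell^{-2}$. For a minimizer $f$ of $\Gamma(I)$ we have $\sum_k\|\chi_kf\|^2=\|f\|^2$ and
\[
\sum_k\cE(\chi_kf)=\cE(f)+\sigma\sum_x\mu_xf(x)f(x+1)\le(\Gamma(I)+\sigma)\|f\|^2 .
\]
Hence some nonzero $\chi_kf$ has Rayleigh quotient at most $\Gamma(I)+\sigma$.
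\end{proof}

We can now bound the slowdown probabilities. Fix $u\in(0,v)$ and write $p_n(y)=P^y_\w(X_n-y\le un)$.

\begin{lem}\label{slow}
The following hold for large $n$, uniformly in $y$.
\begin{enumerate}
\item[(i)] If $\w$ is weakly regular and $\e>0$, then $p_n(y)\ge\frac12\exp\{-(1-u/v+\e)\,n\,\lambda([y,y+un])\}$.
\item[(ii)] If $\w$ is regular, then $p_n(y)\le2\exp\{-cn/\max_{|x-y|\le n}D_x\}$, where $c>0$ does not depend on $n$ or $y$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $[y,y+un]=[y,b]$, so that $p_n(y)\ge P^y_\w(T_{b+1}>n)$. For $r=(u/v-\e/2)n$, Lemma \ref{fast} gives $P^y_\w(T_{b+1}>r)\ge1/2$. Apply Lemma \ref{geom}(ii) with $t=n-r$.

(ii) Let $0<\e<(v-u)/2$ and $I=[y-\e n,y+(u+\e)n]=[a,b]$. If $X_n\le y+un$, then either $T_{b+1}>n$ or the walk backtracks a distance $\e n$ after time $T_{b+1}$. By Lemma \ref{geom}, \eqref{back} and (R4),
\begin{equation}\label{red}
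p_n(y)\le P_\w(S_I>n)+e^{-\kappa\e n/2},\qquad E_\w[S_I]\le\frac{|I|}v+o(n)=\frac{u+2\e}{v}\,n+o(n).
\end{equation}
Let $0<\theta<\lambda:=\lambda(I)$ and $z=e^{2\theta}-1$. Then $z\le2\theta e^{2\theta}$, and $zm_k\le\theta/\lambda$ by convexity. Using $-\log(1-r)\le r+r^2/(1-r)$, we get
\begin{equation}\label{mgf}
\log E_\w\big[e^{\theta S_I}\big]=\theta|I|-\sum_k\log(1-zm_k)\le\theta e^{2\theta}\left(E_\w[S_I]+\frac{2\sum_kzm_k^2}{1-\theta/\lambda}\right).
\end{equation}
Since $2\sum_kzm_k^2\le(\theta/\lambda)E_\w[S_I]$, this is at most $\theta e^{2\theta}E_\w[S_I]/(1-\theta/\lambda)$.

Take $\theta=\delta/\max_{|x-y|\le n}D_x$. Then $\theta\le\delta$, and $\theta/\lambda\le4\delta$ by Lemma \ref{eig}(i). Choose $\delta<1/4$ so small that $e^{2\delta}(u+2\e)/v<1-4\delta$. Markov's inequality gives $P_\w(S_I>n)\le e^{-c'\theta n}$ for some $c'>0$. As $D_x\ge1$, the claim follows from \eqref{red}.
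\end{proof}

To obtain the sharp constant we must take $\theta$ close to $\lambda$. This requires showing that the small $\lambda_k$ contribute little to the mean of $S_I$.

\begin{proof}[\textbf{Proof of Proposition \ref{sharp}}]
We use the window $[-n,n]$. Almost surely, uniformly over intervals with $|I|\ge un$,
\begin{equation}\label{order}
\lambda(I)\to0\qquad\text{and}\qquad n\lambda(I)\to\infty .
\end{equation}
Indeed, for each $M$ the ergodic theorem shows that the middle third of $I$ contains a site with $D_x>M$ when $n$ is large, so the first limit follows from Lemma \ref{eig}(ii). The second follows from Lemmas \ref{reg} and \ref{eig}(i). The right-hand inequality of the proposition is now a consequence of Lemma \ref{slow}(i).

For the left-hand inequality, let $I$ be as in \eqref{red}, with some small $\e'\le\e$ in place of $\e$. Given $\e_1>0$, let $\theta_0$ be supplied by Lemma \ref{fast}. Since $P^a_\w(T_{b+1}<T_{a-1})\ge1/U_{a-1}$, Lemma \ref{geom}(i) and (R1) give
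\[
-\log E_\w\big[e^{-\theta_0S_I}\big]\ge\theta_0\big(|I|/v-\e_1n\big)-o(n).
\]
On the other hand, $\log(1+2r)\le2r$ for $r\ge0$, and $\log(1+2r)\le r$ for $r\ge2$. Therefore
\[
-\log E_\w\big[e^{-\theta_0S_I}\big]\le\theta_0|I|+\sum_k\log(1+2\theta_0m_k)\le\theta_0\Big(E_\w[S_I]-\sum_{k:\,m_k>2/\theta_0}m_k\Big).
\]
Comparing these bounds and using \eqref{red}, we see that the last sum is at most $\e_1n+o(n)$.

Now take $\theta=(1-\delta)\lambda(I)$ in \eqref{mgf}, with $\delta\in(0,1)$ fixed. Then $zm_k\le1$, and $z\to0$ by \eqref{order}. Hence
\[
\sum_kzm_k^2\le\frac{2z}{\theta_0}\sum_km_k+\sum_{k:\,m_k>2/\theta_0}m_k\le\e_1n+o(n).
\]
As $\e_1$ is arbitrary, this sum is $o(n)$, and Markov's inequality yields
\[
P_\w(S_I>n)\le\exp\Big\{-(1-\delta)\Big(1-\frac{u+2\e'}{v}-o(1)\Big)n\lambda(I)\Big\}.
\]
By \eqref{order}, the term $e^{-\kappa\e'n/2}$ in \eqref{red} is smaller than this bound, and the resulting factor $2$ can be absorbed in the exponent. Since $\lambda(I)\ge\lambda([y-\e n,y+(u+\e)n])$, choosing $\delta$ and $\e'$ small finishes the proof.
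\end{proof}

\section{The Uniform LLN and the Hydrodynamic Limit}\label{LLN}

Lemmas \ref{fast} and \ref{slow}(ii) show that if $\w$ is regular and $\e>0$, then for large $n$, uniformly in $y$,
\begin{equation}\label{twoside}
P^y_\w\big(|X_n-y-vn|>\e n\big)\le3\exp\Big\{-cn\big/\max_{|x-y|\le n}D_x\Big\}.
\end{equation}
We state the criterion for a general window, since this form is needed in Section \ref{IID}.

\begin{prop}\label{criterion}
Let $\Lambda_n$ be a window and let $K_n$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\w$ is regular and $D_x=o(n/\log(nK_n))$ uniformly, then $\Delta_n(\Lambda_n)\to0$, $P_\w$-a.s.
\item[(ii)] Let $\w$ be weakly regular. Suppose there are $r,\delta>0$ such that, for infinitely many $n$, some site $x$ satisfies $[x-rn,x]\subset\Lambda_n$ and $D_x\ge\delta n/\log(nK_n)$. Then there is $\e>0$ such that $P_\w(\Delta_n(\Lambda_n)\ge\e)\to1$ along those $n$. In particular, $\limsup_n\Delta_n(\Lambda_n)\ge\e$, $P_\w$-a.s.
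\end{enumerate}
\end{prop}
\begin{proof}
(i) There are at most $(nK_n)^{O(1)}$ particles, while the right side of \eqref{twoside} is eventually smaller than any fixed negative power of $nK_n$. A union bound and the Borel--Cantelli lemma finish the proof.

(ii) We may assume $r<v/4$. Let $u\in(v/2,v)$. For $y\in[x-rn,x-rn/2]$, the interval $[y,y+un]$ contains $[x-rn/2,x+rn/2]$. Lemma \ref{eig}(ii) then gives $n\lambda([y,y+un])\le(C_0/\delta)\log(nK_n)$. By Lemma \ref{slow}(i) with $\e=1-u/v$,
\[
p_n(y)\ge\tfrac12(nK_n)^{-2(1-u/v)C_0/\delta}\ge\tfrac12(nK_n)^{-1/2},
\]
provided $u$ is close enough to $v$. At least $rnK_n/3$ independent particles start from such sites $y$. So with probability tending to $1$, one of them has displacement at most $un$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take $\w$ regular for $[-n,n]$, and hence for every window $(An,Bn]$. By Lemma \ref{reg} this is a set of full measure, and it does not depend on $K_n$. Proposition \ref{criterion}(i) shows that (iii) implies (i), and (i) clearly implies (ii). If (iii) fails for some $C$, then Proposition \ref{criterion}(ii) shows that (ii) fails for $B=-A=C+1$.
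\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{hydro}}]
Fix $g$ and $t>0$, and put $n=\lfloor Nt\rfloor$. By hypothesis, $N^{-1}\sum_y\eta_0^N(y)g(y/N+vt)$ converges to the right side of \eqref{hyd}. We compare this sum with $N^{-1}\sum_x\eta_n^N(x)g(x/N)$. For $C$ large, only particles starting in $[-CN,CN]$ contribute to either sum. Let $F_N$ be the event that there are at most $C'N$ such particles. For $C'$ large, the hypothesis implies that $F_N$ holds eventually almost surely, or with probability tending to $1$, according to the mode of convergence.

Call one of these particles \emph{bad} if $|X_n^{y,i}-y-vn|>\e n$. By \eqref{twoside} and Lemma \ref{reg}, each is bad with quenched probability at most some $q_N=q_N(\w)\to0$. Hence
\[
P_\w\big(F_N,\text{ and more than }\e N\text{ particles are bad}\big)\le2^{C'N}q_N^{\e N},
\]
which is summable in $N$. So almost surely, for all large $N$ for which $F_N$ holds, the two sums differ by at most
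\[
2\e\|g\|_\infty+C'\sup\{|g(x)-g(x')|:|x-x'|\le\e t+1/N\}.
\]
Letting $N\to\infty$ and then $\e\to0$ proves both statements.
\end{proof}

\begin{rem}\label{zerospeed}
Negative speed is covered by reflection. The only other case under Assumption \ref{erg} is $\E[T_1]=\E[T_{-1}]=\infty$, where the speed is $v=0$. Then (R2) still holds in both directions, and \eqref{lap} with $k$ large gives $P^y_\w(|X_n-y|\ge\e n)\le e^{-cn}$ for large $n$ and $|y|\le Cn$. So Theorem \ref{hydro} remains true, and the uniform law holds whenever $\log K_n=o(n)$.

If $E_P|\log\rho_0|<\infty$, this condition on $K_n$ is also necessary. Indeed, a walk takes its first $\delta n$ steps to the right with probability at least $e^{-C\delta n}$, and afterwards moves less than $\delta n/2$ with probability at least $1/2$.
\end{rem}

\section{Thresholds in i.i.d.\ Environments}\label{IID}

In this section $P$ is i.i.d.\ and $\bar\rho:=E_P[\rho_0]<1$. Then $\beta_x$ and $U_x$ are independent, and $\beta_0$ has the law of $2U_0-1$. We use the local variables $\beta^a_x=\pi([a,x])/\mu_x\le\beta_x$, which depend only on $\w_a,\dots,\w_x$. They satisfy $\beta^a_{a-1}=0$ and
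\begin{equation}\label{rec}
\beta^a_x=1+\rho_x+\rho_x\beta^a_{x-1},\qquad\beta^a_x=\beta^a_y\,\Pi_{y+1,x}+\beta^{y+1}_x\quad(a\le y\le x).
\end{equation}
The same identities hold with $\beta$ in place of $\beta^a$.

\begin{proof}[\textbf{Proof of Theorem \ref{iid}(a)}]
Let $\Phi(r)=r\log(e+r)$, a convex function. Suppose $E_P[\Phi(\rho_0)]<\infty$. Jensen's inequality with the weights $2^{-j-1}$ gives
\[
E_P[\Phi(U_0)]\le\sum_{j\ge0}E_P\big[\Pi_{1,j}\log(e+2^{j+1}\Pi_{1,j})\big]\le C\sum_{j\ge0}(j+1)\bar\rho^{\,j}<\infty .
\]
Since $\Phi(D_0)\le U_0\Phi(\beta_0)+\beta_0\Phi(U_0)$, independence gives $E_P[\Phi(D_0)]<\infty$. Thus $\max_{|x|\le Cn}\Phi(D_x)=o(n)$ almost surely, so $\max_{|x|\le Cn}D_x=o(n/\log n)$. Theorem \ref{main} now applies.

Suppose instead that $E_P[\Phi(\rho_0)]=\infty$. By the second Borel--Cantelli lemma, $\Phi(\rho_x)>|x|$ for infinitely many $x$ of each sign. For such $x$ with $|x|$ large, $D_x\ge\rho_x\ge|x|/(2\log|x|)$. Fix $z\in(A,B)\setminus\{0\}$ and apply Proposition \ref{criterion}(ii) along $n=\lceil x/z\rceil$, using the sites $x$ that have the sign of $z$.
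\end{proof}

\subsection{The integral test}

From now on Assumption \ref{kes} holds. We use the known estimate
\begin{equation}\label{tail}
ct^{-s}\le P(U_0>t)\le Ct^{-s}\qquad(t\ge1),
\end{equation}
and the same estimate for $\beta_0$. See \cite{Kes,Gol} for the non-lattice case and \cite{Gri,Kev} for the lattice case. Large values of $D_x$ come in clusters, and a union bound over $x$ would lose a logarithm. We avoid this loss by counting upcrossings.

\begin{lem}\label{maxD}
Let $t\ge2$ and $m\ge1$.
\begin{enumerate}
\item[(i)] $P(D_0>t)\le Ct^{-s}\log t$, and $P(\max_{0\le x\le m}D_x>t)\le C(m+\log t)t^{-s}$.
\item[(ii)] If $m\ge C\log t$, then $P(\max_{1\le x\le m}\beta^1_x>t)\ge c\min(1,mt^{-s})$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By independence and \eqref{tail}, $P(D_0>t)\le CE_P[\min(1,U_0/t)^s]\le Ct^{-s}\log t$.

Let $\xi_x=(1+\rho_x)U_x=U_x+U_{x-1}-1$. This variable is independent of $\beta_{x-1}$, and $P(\xi_x>r)\le Cr^{-s}$. From \eqref{rec} and $U_{x-1}=1+\rho_xU_x$ we get
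\[
D_x-D_{x-1}=\xi_x-\beta_{x-1}\le\xi_x,\qquad D_x\le2\beta_{x-1}\xi_x .
\]
Suppose that $D_0\le t$ and $\max_{x\le m}D_x>2t$, the maximum being over $x\ge0$. Summing the increments over an upcrossing from $t$ to $2t$ shows that
\[
\sum_{x=1}^m\min(1,\xi_x/t)\,\mathbf 1\{D_x>t\}\ge1 .
\]
Conditioning on $\xi_x$, we see that each term has mean at most $CE_P[\min(1,\xi_x/t)^{1+s}]\le Ct^{-s}$. Hence $P(\max_{0\le x\le m}D_x>2t)\le P(D_0>t)+Cmt^{-s}$, which proves (i).

(ii) Let $\mathcal N$ be the number of $x\in[1,m]$ with $\beta^1_x>t$. By \eqref{rec},
\[
P(\beta^1_x>t)\ge P(\beta_x>2t)-P(\beta_0\Pi_{1,x}>t)\ge ct^{-s}-C\bar\rho^{\,x}.
\]
Summing over $x\ge m/2$ gives $E_P[\mathcal N]\ge cmt^{-s}$. For $k\ge1$, \eqref{rec} also gives
\[
P(\beta_x>t,\ \beta_{x+k}>t)\le P(\beta_0>t)P(\beta_0>t/2)+\frac{2\bar\rho^{\,k}}{t}E_P[\beta_0;\,\beta_0>t]\le C\big(t^{-2s}+\bar\rho^{\,k}t^{-s}\big).
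\]
So $E_P[\mathcal N^2]\le C(mt^{-s}+m^2t^{-2s})$, and we conclude by $P(\mathcal N>0)\ge E_P[\mathcal N]^2/E_P[\mathcal N^2]$.
\end{proof}

\begin{lem}\label{longreg}
Fix a window. Then $P$-a.e.\ $\w$ is weakly regular for it, and $P$-a.e.\ $\w$ with $\beta_x=o(n/\log n)$ uniformly is regular for it.
\end{lem}
\begin{proof}
For each $C$, only polynomially many sites and intervals are involved. So we may discard any family of events, indexed by these, whose probabilities are at most a sufficiently negative power of $n$. Markov's inequality then gives (R1), since $E_P[D_0]<\infty$. It also gives (R3) with $e^{-\kappa}=\bar\rho$. The summands in (R2) are bounded and finitely dependent, so (R2) follows from Hoeffding's inequality.

For (R4), let $\ell=\lceil C_1\log n\rceil$ and $\tilde\beta_x=\beta^{x-\ell+1}_x$. Since $E_P[\beta_x-\tilde\beta_x]=\bar\rho^{\,\ell}/v$, for $C_1$ large we may assume that $\beta_x-\tilde\beta_x\le1/n$ at all relevant sites. Let $h=n^{1-\nu}$, where $\nu>0$ and $(1-\nu)s>1$. Split $I$ into its $\ell$ residue classes modulo $\ell$. Within each class the $\tilde\beta_x$ are i.i.d.

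A class contains $k$ values larger than $h$ with probability at most $(Cnh^{-s})^k$, which is negligible for a large fixed $k$. The variables $\tilde\beta_x\wedge h$ have mean at most $1/v$ and variance at most $h/v$. By Bernstein's inequality, the sum of $\tilde\beta_x\wedge h-1/v$ over a class exceeds $\e n/\ell$ with probability at most $e^{-cn/(\ell h)}$, which is also negligible. Thus almost surely, for large $n$ and all relevant $I$,
\[
\sum_{x\in I}\beta_x\le|I|/v+\e n+k\ell\max_{x\in I}\beta_x+C .
\]
If $\beta_x=o(n/\log n)$ uniformly, the third term is $o(n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{iid}(b)}]
Let $n_k=2^k$ and $a_k=n_k/\log(n_kK_{n_k})$. By monotonicity, \eqref{test} is equivalent to $\sum_kL_{n_k}a_k^{-s}<\infty$.

Suppose this series converges. Then $a_k\to\infty$ and $L_n\le n^{O(1)}$, so $(AL_n,BL_n]$ is a window. Also $\log a_k=O(L_{n_k})$. Lemma \ref{maxD}(i) and the Borel--Cantelli lemma give $\max_{|x|\le CL_{n_k}}D_x=o(a_k)$ almost surely, for every $C$. For $n_{k-1}<n\le n_k$ we have $a_k\le2n/\log(nK_n)$, so $D_x=o(n/\log(nK_n))$ uniformly. Lemma \ref{longreg} and Proposition \ref{criterion}(i) give the uniform law.

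Suppose the series diverges. Choose $A<A'<B'<B$ with $1/2<B'/A'<2$. Since $L_{n_{k+1}}\ge2L_{n_k}$, the intervals $[A'L_{n_k},B'L_{n_k}]$ are disjoint for large $k$. In the $k$th one choose a subinterval $J_k$ with $|J_k|\asymp\min(L_{n_k},n_k^s)$. The events
\[
\Big\{\max_{x\in J_k}\beta_x^{\min J_k}>a_k\vee2\Big\}
\]
are independent. By Lemma \ref{maxD}(ii) and $a_k\le2n_k$, they have probability at least $c\min(1,L_{n_k}a_k^{-s})$. So infinitely many of them occur, and on each of them $D_x>a_k$ for some $x\in J_k$.

Let $r=(A'-A)/2$. Take for $\Lambda_{n_k}$ the interval $J_k$ extended by $rn_k$ to the left, and take $\Lambda_n=\{0\}$ for other $n$. This is a window, and $\Lambda_{n_k}\subset(AL_{n_k},BL_{n_k}]$. Lemma \ref{longreg} and Proposition \ref{criterion}(ii) finish the proof.
\end{proof}

\subsection{The critical case}

We now assume also that $\log\rho_0$ is non-lattice. To prove Theorem \ref{crit} we need the limit law of $\lambda([1,n])$. For $J=[a,b]$ let $\Sigma(J)=\sum_{x\in J}\beta^a_x$. If $f$ vanishes off $J$, then $f(z)^2\le\cE(f)\sum_{x=z}^b\mu_x^{-1}$ by Cauchy--Schwarz. Summing against $\pi_z$ gives
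\begin{equation}\label{trace}
\Gamma(J)\ge1/\Sigma(J).
\end{equation}
The next lemma says that a large value of $\Sigma(J)$ on a short interval is caused by a single trap. Fix $\nu>0$ so small that $s(1/2-2\nu)>1/2+\nu$.

\begin{lem}\label{block}
Let $t\to\infty$, let $\ell$ be an integer with $t^{1/2}\le\ell\le t^{1/2+\nu}$, and write $\Sigma=\Sigma([1,\ell])$. For all fixed $r,\e>0$,
\[
P(\Sigma>rt)\sim c_*\ell(rt)^{-s},\qquad P\Big(\Sigma>\max_{1\le x\le\ell}D_x+\e t\Big)=o(\ell t^{-s}).
\]
\end{lem}
\begin{proof}
Let $h=t^{1/2-2\nu}$, $\sigma=\inf\{x\ge1:\beta^1_x>h\}$ and $F=\{\sigma\le\ell\}$. Then $\ell h=o(t)$, and $q:=P(F)\le C\ell h^{-s}$ decays like a power of $t$. Put $Y=\beta^1_\sigma U_\sigma\mathbf 1_F$ and $\Sigma'=\Sigma([\sigma+1,\ell])\mathbf 1_F$. By \eqref{rec},
\begin{equation}\label{sand}
Y-D_{\ell+1}\le\Sigma\le Y+\ell h+\Sigma',\qquad Y\le\max_{1\le x\le\ell}D_x .
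\end{equation}

We first find the tail of $Y$. Let $\phi(y)=E_P[(1+\rho_0+\rho_0y)^s]-y^s$. Since $E_P[\rho_0^s]=1$, we have $0\le\phi(y)\le C(1+y)^{s-1}$. Goldie's formula \cite[Theorem 4.1]{Gol}, applied to the recursion for $\beta$, states that
\[
\lim_{r\to\infty}r^sP(\beta_0>r)=\frac{E_P[\phi(\beta_0)]}{sE_P[\rho_0^s\log\rho_0]}.
\]
The left side is $2^sC_\infty$, so $E_P[\phi(\beta_0)]=c_*/C_\infty$. Telescoping with \eqref{rec},
\[
E_P\big[(\beta^1_{\sigma\wedge\ell})^s\big]=\sum_{x=0}^{\ell-1}E_P\big[\phi(\beta^1_x);\,\sigma>x\big]\sim\ell\,c_*/C_\infty .
\]
Here we used that $q\to0$, that $\beta^1_x$ converges in law to $\beta_0$, and that the variables $\phi(\beta^1_x)\le C(1+\beta_x)^{s-1}$ are uniformly integrable.

The event $F^c$ contributes at most $E_P[(\beta_0\wedge h)^s]=O(\log t)$ to the left side. Next, $\beta^1_x\le(1+\rho_x)(1+\beta^1_{x-1})$. So for large $t$, the event $F\cap\{\beta^1_\sigma>t^{3/4}\}$ contributes at most
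\[
\ell\,E_P\big[(1+\beta_0\wedge h)^s\big]\,E_P\big[(1+\rho_0)^s;\,1+\rho_0>t^{1/4}\big]=\ell\cdot O(\log t)\cdot o(1/\log t)=o(\ell),
\]
where we used $E_P[\rho_0^s\log^+\rho_0]<\infty$. Given $F$ and the environment up to $\sigma$, the variable $U_\sigma$ has the law of $U_0$. We use its tail asymptotics when $\beta^1_\sigma\le t^{3/4}$ and \eqref{tail} otherwise. This gives
\begin{equation}\label{Ytail}
P(Y>rt)\sim c_*\ell(rt)^{-s}.
\end{equation}

It remains to show that the error terms in \eqref{sand} are negligible. By Lemma \ref{maxD}(i), $P(D_{\ell+1}>\e t)=o(\ell t^{-s})$. Since $\sigma$ is a stopping time, $P(\Sigma'>rt)\le qP(\Sigma>rt)$. So for large $t$,
\[
P(\Sigma>rt)\le P(Y>rt/3)+qP(\Sigma>rt/3).
\]
Iterate this $k$ times, with $k$ fixed so that $q^k=o(t^{-s})$. By \eqref{Ytail} we obtain $P(\Sigma>rt)=O(\ell t^{-s})$ for every $r>0$. Hence $P(\Sigma'>\e t)=o(\ell t^{-s})$. Both claims now follow from \eqref{sand} and \eqref{Ytail}.
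\end{proof}

\begin{prop}\label{eiglaw}
If $I_n$ are deterministic intervals with $|I_n|\sim wn$, where $w>0$, then for all $\zeta>0$,
\[
\lim_{n\to\infty}P\big(n^{1/s}\lambda(I_n)>\zeta\big)=e^{-c_*w\zeta^s}.
\]
\end{prop}
\begin{proof}
By stationarity and rescaling we may take $I_n=[1,n]$. It suffices to prove the statement for $\Gamma=1-e^{-\lambda}$. Let $t=n^{1/s}$, $\ell=\lfloor t^{1/2+\nu}\rfloor$ and $\ell'=\lfloor t^{1/2+\nu/2}\rfloor$. For $1\le j\le\lceil n/\ell\rceil$, put
\[
J_j=((j-1)\ell,\,j\ell],\qquad J'_j=(j\ell-\ell',\,j\ell+\ell'] .
\]
The $\Sigma(J_j)$ are i.i.d. So Lemma \ref{block} gives, for each $r>0$,
\[
P\big(\max_j\Sigma(J_j)\le rt\big)\to e^{-c_*r^{-s}},\qquad P\big(\max_j\Sigma(J_j')>rt\big)=O(\ell'/\ell)\to0 .
\]
Every subinterval of $[1,n]$ of length at most $\ell'$ lies in some $J_j$ or $J'_j$. By Lemma \ref{eig}(iii) and \eqref{trace},
\[
\Gamma([1,n])\ge\min_j\min\big(1/\Sigma(J_j),\,1/\Sigma(J'_j)\big)-C(\ell')^{-2}.
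\]
Since $(\ell')^{-2}=o(1/t)$, this gives $\liminf_nP(t\Gamma([1,n])>\zeta)\ge e^{-c_*\zeta^s}$.

For the other direction, let $M$ be the maximum of $\Sigma(J_j)$ over the blocks $J_j$ contained in $I'=[1+\e n,(1-\e)n]$. Then $P(M\le rt)\to e^{-(1-2\e)c_*r^{-s}}$. By the second claim of Lemma \ref{block}, $\max_{x\in I'}D_x\ge M-\e t$ with probability tending to $1$. By Lemma \ref{eig}(ii), $\Gamma([1,n])\le(1+o(1))/\max_{x\in I'}D_x$ almost surely. Letting $\e\to0$ gives the matching upper bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{crit}}]
By \eqref{tail}, $D_0$ is unbounded, so Proposition \ref{sharp} applies. Combining it with Proposition \ref{eiglaw} and letting $\e\to0$ proves \eqref{weib}.

For \eqref{slowest}, let $H_n$ be the event that some particle $X^{y,i}$ with $y\in(An,Bn]$ and $i\le K_n$ has displacement at most $un$ at time $n$. By a union bound and Proposition \ref{sharp}, almost surely for large $n$,
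\[
P_\w(H_n)\le CnK_n\exp\big\{-(1-\e)(1-u/v)\,n\,\lambda([(A-\e)n,(B+u+\e)n])\big\}.
\]
Since $\log(nK_n)\sim\zeta n^{1-1/s}$, Proposition \ref{eiglaw} and $\e\to0$ show that $\liminf_n\P(H_n^c)$ is at least the right side of \eqref{slowest}.

Conversely, let $I_n=[\lfloor An\rfloor+1,\lfloor Bn\rfloor+\lfloor un\rfloor]$. Lemma \ref{eig}(iii) with $\ell=\lfloor un\rfloor$, together with \eqref{order}, gives an interval $J\subset I_n$ with $|J|\le un$ and $\lambda(J)\le(1+o(1))\lambda(I_n)$. The site $y=\min(\min J,\lfloor Bn\rfloor)$ lies in $(An,Bn]$, and $[y,y+un]\supset J$. We consider only the $K_n$ particles started at $y$. By Proposition \ref{sharp}, almost surely for large $n$,
\[
P_\w(H_n^c)\le e^{-K_np_n(y)}\le\exp\Big\{-K_n\,e^{-(1+2\e)(1-u/v)n\lambda(I_n)}\Big\}.
\]
Proposition \ref{eiglaw} with $w=B-A+u$, followed by $\e\to0$, gives the matching upper bound.
\end{proof}

\begin{thebibliography}{99}

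\bibitem{AP} S.~W. Ahn and J.~Peterson. Oscillations of quenched slowdown asymptotics for ballistic one-dimensional random walk in a random environment. \emph{Electron. J. Probab.} 21 (2016). arXiv:1509.00445.

\bibitem{Ali} S.~Alili. Asymptotic behaviour for random walks in random environments. \emph{J. Appl. Probab.} 36 (1999), 334--349.

\bibitem{ESTZ} N.~Enriquez, C.~Sabot, L.~Tournier and O.~Zindy. Quenched limits for the fluctuations of transient random walks in random environment on $\Z$. \emph{Ann. Appl. Probab.} 23 (2013), 1148--1187.

\bibitem{Fill} J.~A. Fill. The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof. \emph{J. Theoret. Probab.} 22 (2009), 543--557.

\bibitem{Gan} N.~Gantert. Subexponential tail asymptotics for a random walk with randomly placed one-way nodes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 1--16.

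\bibitem{GZ} N.~Gantert and O.~Zeitouni. Quenched sub-exponential tail estimates for one-dimensional random walk in random environment. \emph{Comm. Math. Phys.} 194 (1998), 177--190.

\bibitem{Gol} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{Gri} A.~K. Grincevi\v{c}ius. One limit distribution for a random walk on the line. \emph{Lithuanian Math. J.} 15 (1975), 580--589.

\bibitem{JP} M.~Jara and J.~Peterson. Hydrodynamic limit for a system of independent, sub-ballistic random walks in a common random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 1747--1792.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence properties of birth and death processes. \emph{Pacific J. Math.} 9 (1959), 1109--1140.

\bibitem{Kes} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.

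\bibitem{Kev} P.~Kevei. Implicit renewal theory in the arithmetic case. \emph{J. Appl. Probab.} 54 (2017), 732--749.

\bibitem{Mic} L.~Miclo. An example of application of discrete Hardy's inequalities. \emph{Markov Process. Related Fields} 5 (1999), 319--330.

\bibitem{Muc} B.~Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44 (1972), 31--38.

\bibitem{Pet} J.~Peterson. Systems of one-dimensional random walks in a common random environment. \emph{Electron. J. Probab.} 15 (2010), 1024--1040. arXiv:0907.3680.

\bibitem{PS} J.~Peterson and T.~Sepp\"al\"ainen. Current fluctuations of a system of one-dimensional random walks in random environment. \emph{Ann. Probab.} 38 (2010), 2258--2294.

\bibitem{PP} A.~Pisztora and T.~Povel. Large deviation principle for random walk in a quenched random environment in the low speed regime. \emph{Ann. Probab.} 27 (1999), 1389--1413.

\bibitem{Sim} B.~Simon. Semiclassical analysis of low lying eigenvalues, I. \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

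\bibitem{Sol} F.~Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem{Zei} O.~Zeitouni. Random walks in random environment. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1837, Springer, 2004, 189--312.

\end{thebibliography}

\end{document}
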